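# ENTROPY DECAY FOR QUANTUM SYSTEMS WITHOUT DETAILED BALANCE VIA THE MARTINGALE METHOD

Claude

*Autonomous unpublished manuscript*

A martingale decomposition of quantum relative entropy is used to show that the modified logarithmic Sobolev inequality for independent full-rank reset noise survives every sufficiently weak local perturbation, with a constant independent of the number of qubits. No detailed balance is assumed, and the full-rank hypothesis cannot be dropped. The main step is a bound on individual martingale differences, which gives entropy factorization for a class of weakly dependent states that is closed under partial traces. The same martingale also yields a transportation inequality of optimal order for mixing finitely correlated states.

## 1. Introduction.

**1.1. Background.** A quantum Markov semigroup with faithful stationary state $\sigma$ satisfies the *modified logarithmic Sobolev inequality* with constant $c>0$ if

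$$D(e^{t\mathcal L}\rho\|\sigma)\le e^{-ct}D(\rho\|\sigma)\quad\text{for all states }\rho\text{ and all }t\ge0,\tag{1.1}$$

where $D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$; see [19]. For a system of $n$ qubits, the aim is to find $c$ independent of $n$.

If each qubit is reset independently to a fixed state at rate one, then $c=1$ works [3, 5]. For correlated stationary states, the uniform results known to us concern samplers in detailed balance with a prescribed Gibbs state. Commuting Hamiltonians were treated first (see [2, 21]), and noncommuting ones only recently. Chen, Ding and Lu [8] prove (1.1) uniformly in $n$ for KMS-symmetric samplers, at high temperature and in one dimension. Gao, Guo and Wang [15] prove a complete version in one dimension, and Capel, Pérez-García and Scandi [6] obtain $c$ of order $1/\log n$ for heat-bath dynamics on chains.

A typical open system has no detailed balance. Reset noise together with a weak interaction Hamiltonian already produces a correlated steady state for which there is in general no formula. The effect of local perturbations on dissipative systems has been studied since [9]; see [29] for recent work. For weak perturbations of product noise, contraction arguments of Dobrushin type give mixing in time $O(\log n)$ [1, 27, 31], but they do not give (1.1). The change-of-measure principle of [17] is not uniform in $n$ for extensive perturbations. Moreover, without detailed balance (1.1) can fail for a semigroup that converges exponentially [23]. To our knowledge, it has remained open whether (1.1) is stable under weak local perturbations, even for product noise. We prove that it is stable for full-rank reset noise.

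Our approach resembles that of Kontorovich and Ramanan [22], whose method we adapt for Theorem 1.3. They reveal a dependent sequence one coordinate at a time and bound each martingale difference by a row of a matrix of mixing coefficients. Their bound is proved by linear algebra on marginals rather than by coupling. We likewise avoid coupling for quantum states, which have marginals but no conditional laws. We apply a martingale decomposition to relative entropy, as Lu and Yau [25] did for classical spin systems.

**1.2. Description of main results.** Let $V$ be a set of $n$ qubits, forming the vertices of a connected graph with distance $d$ and degrees at most $\Delta$, where $\Delta\ge2$. Fix $\delta\in(0,1/2]$ and one-qubit states $\tau_j\ge\delta\mathbb 1$. Choose the Pauli axes at $j$ so that $\tau_j$ is diagonal.

For $\Lambda\subset V$, let $\mathcal M_\Lambda$ be the algebra of operators acting on $\Lambda$. Let $X_\Lambda\in\mathcal M_\Lambda$ be the normalized partial trace of $X$ over $V\setminus\Lambda$, tensored with the identity. Given a faithful state $\sigma$ and $j\in\Lambda$, put

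$$F_{\Lambda,j}(\rho)=D(\rho_\Lambda\|\sigma_\Lambda)-D(\rho_{\Lambda\setminus j}\|\sigma_{\Lambda\setminus j}),\qquad D_j(\rho)=F_{V,j}(\rho).$$

Thus $D_j$ is the conditional relative entropy of [5]; see also [26].

For nonempty $S\subset V$ and $S'\subset V$, let $\ell_S(S')$ be the least number of edges needed to join every site of $S'$ to $S$. For a Pauli string $Q$, write $\ell_S(Q)=\ell_S(\operatorname{supp}Q)$. If $U=\sum_Qu_QQ$ and $\nu\ge1$, define

$$|U|_{S,\nu}=\sum_Q|u_Q|\,\nu^{\ell_S(Q)}.$$

The operator $\sigma_\Lambda\sigma_{\Lambda\setminus j}^{-1}$ will stand in for the conditional law of site $j$. It equals $2\tau_j$ when $\sigma=\tau:=\bigotimes_k\tau_k$.

**Theorem 1.1.** *There are $\lambda\ge1$, $\varepsilon>0$ and $C<\infty$, depending only on $\Delta$ and $\delta$, with the following property. If a faithful state $\sigma$ satisfies*

$$|\sigma_\Lambda\sigma_{\Lambda\setminus j}^{-1}-2\tau_j|_{j,\lambda}\le\varepsilon\qquad\text{for all }j\in\Lambda\subset V,\tag{1.2}$$

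*then $D(\rho\|\sigma)\le C\sum_{j\in V}D_j(\rho)$ for every state $\rho$.*

Condition (1.2) makes no reference to a Hamiltonian. It passes to the marginals of $\sigma$ on taking $\tau_j=\mathbb 1/2$ at the discarded sites, so hiding sites does not change the constant. We claim no novelty for Gibbs states. The purpose of Theorem 1.1 is the following answer to the stability question.

**Theorem 1.2.** *There are $K<\infty$ and $c>0$, depending only on $\Delta$ and $\delta$, with the following property. Let*

$$\mathcal L\rho=\sum_{j\in V}(\tau_j\otimes\operatorname{Tr}_j\rho-\rho)+\sum_S\mathcal L_S\rho,$$

*where $S$ ranges over nonempty connected sets and $\mathcal L_S$ is any Lindblad generator acting on $S$, Hamiltonian terms included. Suppose that*

$$\max_j\sum_{S\ni j}K^{|S|}\|\mathcal L_S\|_{1\to1}\le1.\tag{1.3}$$

*Then $\mathcal L$ has a unique stationary state $\sigma$, this state is faithful, and (1.1) holds with constant $c$.*

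The theorem is perturbative, and we do not optimize $K$ or $c$. It remains true in the presence of an arbitrary reference system (Remark 2.2). It is false when the $\tau_j$ are pure (Section 6.2).

The martingale also gives a quantum counterpart of the inequalities of Marton [28] and of [22]. Here the sites are $1,\dots,n$, of any finite dimensions, and (1.2) is not assumed. The Wasserstein norm [10] of a traceless Hermitian $X$ is

$$\|X\|_{W_1}=\tfrac12\min\Big\{\sum_k\|X^{(k)}\|_1:\ X=\sum_kX^{(k)},\ X^{(k)}\text{ Hermitian},\ \operatorname{Tr}_kX^{(k)}=0\Big\}.$$

For $j<k$, let $\phi_{jk}$ be the least constant such that, for all $A,B$ acting on the first $j$ sites,

$$\big\|\operatorname{Tr}_{(j,k)}(A\sigma B^*)-\operatorname{Tr}_{>j}(A\sigma B^*)\otimes\operatorname{Tr}_{<k}\sigma\big\|_1\le2\phi_{jk}\|A\sigma^{1/2}\|_2\|B\sigma^{1/2}\|_2.\tag{1.4}$$

For diagonal $\sigma$ this is the usual $\phi$-mixing coefficient.

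**Theorem 1.3.** *For every faithful state $\sigma$ and every state $\rho$,*

$$\|\rho-\sigma\|_{W_1}^2\le4\sum_{j=1}^n\Big(1+2\sum_{k>j}\phi_{jk}\Big)^2\,D(\rho\|\sigma).$$

De Palma and Rouzé [11] obtained a constant of order $n$ for contracting quantum Markov states. For non-Markov chains they obtained order $n\log^2n$, under two decay hypotheses on recovery maps. Theorem 1.3 gives order $n$ whenever the sums $\sum_k\phi_{jk}$ are uniformly bounded. This includes all finitely correlated states with a primitive transfer channel, which are the quantum hidden Markov chains.

**1.3. Outline of paper.** Section 2 constructs the martingale and reduces Theorem 1.1 to a bound on one difference. Section 3 bounds certain local fluxes by the quantities $D_k$. Section 4 regularizes $\rho$ near a site, and Section 5 bounds the martingale difference by the fluxes. Theorems 1.2 and 1.3 are proved in Section 6. The Appendix contains an entropy lemma.

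**1.4. Notation and definitions.** The three Pauli matrices at $k$ form the set $\mathcal P_k$, and $|Q|$ is the size of the support of $Q$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_1,\|\cdot\|_2$ are Schatten norms. We write $U^\sigma=\sigma U\sigma^{-1}$ and $U^\tau=\tau U\tau^{-1}$.

The letter $C$ denotes constants depending only on $\Delta$ and $\delta$, which may change from line to line. Three parameters are chosen in order: a large $\kappa$ (Section 4), then $\lambda$ large in terms of $\kappa$, then a small $\varepsilon\le\delta$. No $C$ depends on them.

We have
$$\ell_j(S\cup S')\le\ell_j(S)+\ell_S(S'),\qquad |Q|\le|S|+\ell_S(Q).$$
The norm $|\cdot|_{S,\nu}$ is submultiplicative, invariant under adjoints, nonincreasing in $S$, and at least $\|\cdot\|$. It satisfies $|U|_{j,\nu}\le\nu^{\ell_j(S)}|U|_{S,\nu}$. On $\mathcal M_S$ it does not depend on $\nu$, and we write $|U|_S$. A tree with $m$ edges is traversed by a closed walk of length $2m$, so

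$$\#\{Q:\ell_j(Q)=m\}\le4(4\Delta^2)^m.\tag{1.5}$$

Assume (1.2), and let $T=\sigma_\Lambda\sigma_{\Lambda\setminus k}^{-1}$ with $k\in\Lambda$. A Neumann series gives $|T^{-1}|_{k,\lambda}\le1/\delta$. For $U\in\mathcal M_k$ we have $\sigma_\Lambda U\sigma_\Lambda^{-1}=TUT^{-1}$, whence

$$|\sigma_\Lambda U\sigma_\Lambda^{-1}-U^\tau|_{k,\lambda}\le C\varepsilon\|U\|,\qquad|U^\sigma|_{k,\lambda}\le C\|U\|.\tag{1.6}$$

For $P\in\mathcal P_k$, the positive operator $\sigma^{-1/2}P\sigma P\sigma^{-1/2}$ is similar to $PP^\sigma$ and so has norm at most $C$. Therefore

$$Q\sigma Q\le C^{|Q|}\sigma.\tag{1.7}$$

By continuity, we may and do assume that $\rho$ is faithful.

## 2. The relative entropy martingale.

In this section $\rho>0$ need not have trace one. For $s>0$, consider the Hilbert norm given by

$$q_s(Z)=\operatorname{Tr}Z^*\rho Z+s\operatorname{Tr}Z\sigma Z^*.$$

Let $W^\Lambda=W^\Lambda_s\in\mathcal M_\Lambda$ be the unique solution of

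$$\rho_\Lambda W+sW\sigma_\Lambda=\rho_\Lambda.\tag{2.1}$$

For a family $Z=(Z_s)_{s>0}$, put

$$N_\rho(Z)^2=\int_0^\infty q_s(Z_s)\frac{ds}s,\qquad N_0(Z)^2=\int_0^\infty\|Z_s\sigma^{1/2}\|_2^2\,ds\le N_\rho(Z)^2.$$

The next lemma is a form of the resolvent representation of relative entropy [24, 30].

**Lemma 2.1.** *The operator $W^\Lambda$ is the $q_s$-orthogonal projection of $W^V$ onto $\mathcal M_\Lambda$, and*

$$F_{\Lambda,j}(\rho)=N_\rho(W^\Lambda-W^{\Lambda\setminus j})^2.$$

*Proof.* For $Z\in\mathcal M_\Lambda$, the inner products of $Z$ with $W^\Lambda$ and with $W^V$ both equal $\operatorname{Tr}Z^*\rho$. This proves the first claim.

Let $|x\rangle$ and $|y\rangle$ be eigenbases of $\rho_\Lambda$ and $\sigma_\Lambda$, with eigenvalues $r_x$ and $p_y$. Then

$$\langle x|W^\Lambda|y\rangle=\frac{r_x}{r_x+sp_y}\langle x|y\rangle.\tag{2.2}$$

Since $\int_0^\infty\big(\frac{r^2}{r+sp}-\frac r{1+s}\big)\frac{ds}s=r\log\frac rp$, it follows that

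$$D(\rho_\Lambda\|\sigma_\Lambda)=\int_0^\infty\Big(q_s(W^\Lambda)-\frac{\operatorname{Tr}\rho}{1+s}\Big)\frac{ds}s.$$

Subtract the same formula for $\Lambda\setminus j$ and apply Pythagoras' theorem. ∎

Along an increasing sequence of sets, $W^\Lambda$ is thus a martingale in the Hilbert space sense. The following bound on its differences is proved in Section 5.

**Theorem 2.2.** *For suitable $\lambda$ and $\varepsilon$, condition (1.2) implies that for all states $\rho$ and all $j\in\Lambda\subset V$,*

$$F_{\Lambda,j}(\rho)\le C\theta^2,\qquad\text{where }\ \theta=\max_{m\in V}\Delta^{-d(j,m)}D_m(\rho)^{1/2}.$$

**Remark 2.1.** Number the sites $1,\dots,n$. Then $D(\rho\|\sigma)=\sum_jF_{\{1,\dots,j\},j}(\rho)$. Also $\sum_j\Delta^{-2d(j,m)}\le\sum_{r\ge0}\Delta^{-r}\le2$ for every $m$. Hence Theorem 2.2 implies Theorem 1.1.

**Remark 2.2.** Let $R$ be a finite-dimensional reference system. Replace $\sigma$ by $\sigma\otimes\mathbb 1_R/\dim R$ and include $R$ in every $\Lambda$. The proofs of Theorems 1.1 and 1.2 expand only operators on $V$ in Pauli strings, so they are unaffected. The sum in Remark 2.1 becomes $D(\rho\|\sigma\otimes\rho_R)$, and both theorems hold with this quantity in place of $D(\rho\|\sigma)$.

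## 3. A bound on the fluxes.

In Sections 3–5 we assume (1.2) and fix $\rho$, $j$ and $\Lambda\ni j$, with $\theta$ as in Theorem 2.2. Define the *flux*

$$\partial_U\rho=U^\sigma\rho-\rho U.$$

It is linear in $U$ and in $\rho$, and it vanishes when $\rho=\sigma$ or $U=\mathbb 1$. Related quantities measure approximate detailed balance in [4]. Fluxes obey the product rule

$$\partial_{UU'}\rho=U^\sigma\,\partial_{U'}\rho+(\partial_U\rho)\,U'.\tag{3.1}$$

For positive definite $\alpha$ and $\beta$, define

$$g_s(X;\alpha,\beta)=\sup_Z\{2\operatorname{Re}\operatorname{Tr}Z^*X-\operatorname{Tr}Z^*\alpha Z-s\operatorname{Tr}Z\beta Z^*\},$$

$$\|X\|_{\alpha,\beta}^2=\int_0^\infty g_v(X;\alpha,\beta)\frac{v\,dv}{(1+v)^2},\qquad\|X\|_\alpha=\|X\|_{\alpha,\alpha}.$$

Here $g_s$ is the quadratic form of the inverse of the map $Z\mapsto\alpha Z+sZ\beta$. Both $g_s^{1/2}$ and $\|\cdot\|_{\alpha,\beta}$ are therefore norms.

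**Lemma 3.1.**

(a) *If $\|B'\|^2B\alpha B^*\le a\alpha'$ and $\|B\|^2B'^*\beta B'\le a\beta'$, then $g_s(BXB';\alpha',\beta')\le a\,g_s(X;\alpha,\beta)$.*

(b) *For every $S\subset V$, $g_s(X_S;\alpha_S,\beta_S)\le g_s(X;\alpha,\beta)$.*

(c) *$g_s(sZ\sigma;\alpha,\sigma)\le s\|Z\sigma^{1/2}\|_2^2$.*

(d) *For every $S\subset V$ and every positive definite $\rho$,*
$$\int_0^\infty g_s\big(X(\mathbb 1-W_s^S);\alpha,\sigma_S\big)\frac{ds}s=\|X\|_{\alpha,\rho_S}^2.$$

*Parts (a) and (b) also hold with $\|\cdot\|^2_{\alpha,\beta}$ in place of $g_s$.*

*Proof.* For (a), put $Z'=B^*ZB'^*$. Then $\operatorname{Tr}Z^*BXB'=\operatorname{Tr}Z'^*X$, while
$$\operatorname{Tr}Z'^*\alpha Z'\le a\operatorname{Tr}Z^*\alpha'Z,\qquad\operatorname{Tr}Z'\beta Z'^*\le a\operatorname{Tr}Z\beta'Z^*.$$
Insert these in the supremum. For (b), note that the left side is the supremum for $g_s(X;\alpha,\beta)$ restricted to $Z\in\mathcal M_S$. For (c), discard the term containing $\alpha$.

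For (d), let $\sigma_S|y\rangle=p_y|y\rangle$ and $u=sp_y$. By (2.2), $(\mathbb 1-W^S_s)|y\rangle=u(\rho_S+u)^{-1}|y\rangle$. The contribution of $y$ to $g_s$ is therefore
$$u^2\langle y|(\rho_S+u)^{-1}X^*(\alpha+u)^{-1}X(\rho_S+u)^{-1}|y\rangle.$$
Since $ds/s=du/u$, integrating and summing over $y$ produces a trace. Let $a_z$ and $r_x$ be the eigenvalues of $\alpha$ and $\rho_S$. In their eigenbases the trace equals

$$\sum_{z,x}|\langle z|X|x\rangle|^2\int_0^\infty\frac{u\,du}{(a_z+u)(r_x+u)^2}.\tag{3.2}$$

The substitution $u=vr_x$ identifies this with $\|X\|^2_{\alpha,\rho_S}$. ∎

**Lemma 3.2.** *Let $o\in V$, $S\subset V$ and $\nu\ge1$. Suppose that $N_0([P,Z])\le a\nu^{d(o,m)}$ for all $m\in S$ and $P\in\mathcal P_m$. Then, for all $U\in\mathcal M_S$ and $k\in V$,*
$$N_0([U,Z])\le Ca\,\nu^{d(o,k)}|U|_{k,C\nu}.$$

*Proof.* Write a Pauli string as a product of its one-site factors $Q_m$. Then $[Q,Z]=\sum_mQ_{<m}[Q_m,Z]Q_{>m}$. By (1.7), each summand has $N_0$-norm at most $C^{|Q|}a\nu^{d(o,m)}$. Now use $d(o,m)\le d(o,k)+\ell_k(Q)$ and $|Q|\le1+\ell_k(Q)$, and sum over the strings in $U$. ∎

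**Lemma 3.3.** *Let $P\in\mathcal P_k$ and $\alpha=\rho+P^\sigma\rho(P^\sigma)^*$. Then*
$$\|\partial_P\rho\|_{\alpha,\rho_{V\setminus k}}\le C\theta\Delta^{d(j,k)}.$$

*Proof.* Put $W'=W^{V\setminus k}$ and $Y=\rho-\rho W'-sW'\sigma$. By (2.1), $g_s(Y;\rho,\sigma)=q_s(W^V-W')$. By Lemma 2.1, the integral of this against $ds/s$ is $D_k(\rho)$.

Since $W'$ commutes with $P$ and $\sigma P=P^\sigma\sigma$,

$$(\partial_P\rho)(\mathbb 1-W')=P^\sigma Y-YP+s[P^\sigma,W']\sigma.\tag{3.3}$$

By Lemma 3.1(a), (1.6) and (1.7), each of the first two terms has $g_s(\,\cdot\,;\alpha,\sigma)$ at most $Cg_s(Y;\rho,\sigma)$.

For $P'\in\mathcal P_m$ we have $[P',W']=[P',W'-W^{V\setminus m}]$. So (1.7) and Lemma 2.1 give
$$N_0([P',W'])\le C\big(D_k(\rho)^{1/2}+D_m(\rho)^{1/2}\big)\le C\theta\Delta^{d(j,k)+d(k,m)}.$$
Lemma 3.2 with $o=k$ then yields $N_0([P^\sigma,W'])\le C\theta\Delta^{d(j,k)}$. Together with Lemma 3.1(c), this controls the last term of (3.3). Thus

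$$\int_0^\infty g_s\big((\partial_P\rho)(\mathbb 1-W');\alpha,\sigma\big)\frac{ds}s\le C\theta^2\Delta^{2d(j,k)}.$$

Finally, $\sigma\le4\sigma_{V\setminus k}$, because $\sigma_{V\setminus k}$ is an average of four conjugates of $\sigma$, one of them $\sigma$ itself. Apply Lemma 3.1(a) and (d). ∎

## 4. Regularization near a site.

Multiplication by a Pauli matrix can enlarge $\|\cdot\|_\rho$ by an arbitrarily large factor. We therefore replace $\rho$ by an operator for which it cannot. A regularization with a similar purpose is used for classical chains in [32].

**Lemma 4.1.** *There are $\mu\ge1$ depending only on $\Delta$ and $\delta$, a number $w\in[4,8]$, and an operator $\omega>\rho/2$ such that*

$$\|\omega-w\rho\|_\omega\le C\theta,\tag{4.1}$$
$$\|BX\|_\omega\le C|B|_{j,\mu}\|X\|_\omega\quad\text{for all }B,X,\tag{4.2}$$
$$\|\partial_P\omega\|_\omega\le C\theta\mu^{d(j,k)}\quad\text{for all }k\in V,\ P\in\mathcal P_k.\tag{4.3}$$

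*Proof.* Put $\hat Q=\tau^{1/2}Q\tau^{-1/2}$ and
$$\omega_k=\sum_Q\kappa^{-2\ell_k(Q)}\hat Q\rho\hat Q^*.$$

*Step 1: multiplication.* Up to phases, the $\hat Q$ form a group. Also $\ell_j(QQ')\le\ell_j(\operatorname{supp}Q\cup\{k\})+\ell_k(Q')$. Hence
$$\hat Q\omega_k\hat Q^*\le\kappa^{2\ell_j(\operatorname{supp}Q\cup\{k\})}\omega_j.$$
Each string $Q$ is a combination of operators $\hat Q'$ supported in $\operatorname{supp}Q$, with coefficients of total modulus at most $C^{|Q|}$. The triangle inequality for $\|\omega_k^{1/2}B^*v\|$, where $v$ is a vector, now gives

$$B\omega_kB^*\le\big(C^{|S|}\kappa^{\ell_j(S)}|B|_{S,C\kappa}\big)^2\omega_j\qquad(k\in S).\tag{4.4}$$

This holds with any site in place of $j$. By Lemma 3.1(a),

$$\|BXB'\|_{\omega_j}\le C^{|S|}\kappa^{\ell_j(S)}|B|_{S,C\kappa}|B'|_{S,C\kappa}\|X\|_{\omega_k}\qquad(k\in S).\tag{4.5}$$

Only one factor $\kappa^{\ell_j(S)}$ appears, although there are two multiplications. This is what makes the series below converge.

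*Step 2: fluxes.* Use $\rho\le\omega_k$ and (4.4) with $S=\{k\}$ and $k$ in place of $j$. Both weights in Lemma 3.3 are then at most $C\omega_k$, so
$$\|\partial_P\rho\|_{\omega_k}\le C\theta\Delta^{d(j,k)}\qquad(P\in\mathcal P_k).$$
By (3.1), $\partial_Q\rho=\sum_m(Q_{<m})^\sigma(\partial_{Q_m}\rho)Q_{>m}$. If $Q$ is supported in $S$, then $|(Q_{<m})^\sigma|_{S,\lambda}\le C^{|S|}$ by (1.6). Apply (4.5) to each term and use $|S|\le1+\ell_j(S)$. This gives

$$\|U\partial_{U'}\rho\|_{\omega_j}\le C\theta\,(C\kappa)^{\ell_j(S)}|U|_S|U'|_S\qquad(U,U'\in\mathcal M_S).\tag{4.6}$$

Summing over strings, we obtain for arbitrary $U$

$$\|\partial_U\rho\|_{\omega_j}\le C\theta|U|_{j,C\kappa}.\tag{4.7}$$

*Step 3: correction.* Let $w_Q=\kappa^{-2\ell_j(Q)}$, and define
$$w=\sum_Qw_Q,\qquad\Gamma=\sum_Qw_Q\big(\hat Q(\hat Q^*)^\sigma-\mathbb 1\big),\qquad\Theta=\sum_Qw_Q\hat Q\,\partial_{\hat Q^*}\rho.$$
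The definition of the flux gives $\omega_j=w\rho+\Gamma\rho-\Theta$.

Note that $\hat Q(\hat Q^*)^\tau=\mathbb 1$. Applying (1.6) to each factor of $\hat Q^*$, with $S=\operatorname{supp}Q$, we find
$$|\hat Q(\hat Q^*)^\sigma-\mathbb 1|_{S,\lambda}\le C^{|S|}\varepsilon.$$
By (1.5) and (4.6), both $\varepsilon^{-1}|\Gamma|_{j,C\kappa}$ and $\theta^{-1}\|\Theta\|_{\omega_j}$ are bounded by a series of the form $C\sum_m\kappa^{-2m}(C\kappa)^m$. (If $\theta=0$, then $\Theta=0$.) Fix $\kappa$ so large that

$$4\le w\le8,\qquad|\Gamma|_{j,C\kappa}\le C\varepsilon,\qquad\|\Theta\|_{\omega_j}\le C\theta.$$

Now set
$$\omega=\omega_j-\tfrac12(\Gamma\rho+\rho\Gamma^*).$$
By (4.4),
$$\pm(\Gamma\rho+\rho\Gamma^*)\le\varepsilon^{-1}\Gamma\rho\Gamma^*+\varepsilon\rho\le C\varepsilon\,\omega_j.$$
For small $\varepsilon$ we thus have $\omega_j/2\le\omega\le2\omega_j$. In particular $\omega>\rho/2$, and the norms $\|\cdot\|_\omega$ and $\|\cdot\|_{\omega_j}$ are comparable.

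The operator $\Gamma\sigma=\sum_Qw_Q(\hat Q\sigma\hat Q^*-\sigma)$ is Hermitian, so $(\Gamma^*)^\sigma=\Gamma$. Consequently
$$\Xi:=\omega-w\rho=\tfrac12\partial_{\Gamma^*}\rho-\Theta,$$
and (4.1) follows from (4.7). Take $\mu=C\kappa$. Then (4.2) is the case $S=\{j\}$ of (4.5). Finally,
$$\partial_P\omega=w\,\partial_P\rho+P^\sigma\Xi-\Xi P,$$
and (4.3) follows from (4.7), (4.5), (1.6) and (4.1). ∎

## 5. The martingale bound.

Let $\omega$ and $\mu$ be as in Lemma 4.1, and put $\bar\mu=2\mu^2$. We first transfer (4.3) to the marginal on $\Lambda$. The argument is modeled on the high-temperature uniqueness proof for KMS states (see [14]).

**Lemma 5.1.** *For $k\in\Lambda$ and $U\in\mathcal M_k$, put $A_U=\sigma_\Lambda U\sigma_\Lambda^{-1}$ and $J_U=A_U\omega_\Lambda-\omega_\Lambda U$. Then*
$$\|J_U\|_{\omega_\Lambda}\le C\theta\,\bar\mu^{\,d(j,k)}\|U\|.$$

*Proof.* The linear map
$$\mathcal D(X)=(X\omega)_\Lambda-(X\sigma)_\Lambda\sigma_\Lambda^{-1}\omega_\Lambda$$
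vanishes on $\mathcal M_\Lambda$. Let
$$M=\max_Q\,2^{-|Q|}\mu^{-2\ell_j(Q)}\|\mathcal D(Q)\|_{\omega_\Lambda}.$$
We claim that $M\le C\theta$.

Take a string $Q$ whose support contains a site $m\notin\Lambda$. Let $\mathbb E_P$ denote the average over $P\in\mathcal P_m\cup\{\mathbb 1\}$, and put $U_P=2P\tau_m$. Then $\mathbb E_PU_PP=\mathbb 1$. Cyclicity of the partial trace at $m$ gives, for any operator $\eta$,

$$(Q\eta)_\Lambda=\mathbb E_P(PQ\eta U_P)_\Lambda=(Q'\eta)_\Lambda-\mathbb E_P(PQ\,\partial_{U_P}\eta)_\Lambda,\qquad Q'=\mathbb E_PPQU_P^\sigma.$$

Use this with $\eta=\omega$ and with $\eta=\sigma$. It follows that

$$\mathcal D(Q)=\mathcal D(Q')-\mathbb E_P(PQ\,\partial_{U_P}\omega)_\Lambda.\tag{5.1}$$

By Lemma 3.1(b), (4.2) and (4.3), the last term has norm at most $C\theta\mu^{2\ell_j(Q)}$.

Split $U_P^\sigma$ into $U_P^\tau=2\tau_mP$ and a remainder. The contribution of $U_P^\tau$ to $Q'$ is $\operatorname{Tr}(Q_m\tau_m)$ times the string $Q$ with its $m$th factor deleted. The remainder has $|\cdot|_{m,\bar\mu}$-norm at most $C\varepsilon$, by (1.6). Hence
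$$\|\mathcal D(Q')\|_{\omega_\Lambda}\le(\tfrac12+C\varepsilon)M\,2^{|Q|}\mu^{2\ell_j(Q)}.$$
Thus (5.1) gives $M\le(\frac12+C\varepsilon)M+C\theta$, which proves the claim for small $\varepsilon$.

Since $(U^\sigma\sigma)_\Lambda\sigma_\Lambda^{-1}=A_U$, we have $J_U=(\partial_U\omega)_\Lambda-\mathcal D(U^\sigma)$. The first term is bounded by Lemma 3.1(b) and (4.3). The second has norm at most $2M|U^\sigma|_{j,\bar\mu}\le CM\bar\mu^{\,d(j,k)}\|U\|$. ∎

**Lemma 5.2.** $F_{\Lambda,j}(\omega)\le C\theta^2$.

*Proof.* Define $q_s$ and $W=W^\Lambda$ with $\omega$ in place of $\rho$. Put
$$a=\max_{k\in\Lambda,\ P\in\mathcal P_k}\bar\mu^{-d(j,k)}N_\omega([P,W]).$$
This is finite, because $[P,W_s]=O(\min(s,1/s))$ by (2.2).

Let $k\in\Lambda$, and let $U$ be the diagonal Pauli matrix or an off-diagonal matrix unit at $k$. Then $U^\tau=\gamma U$ for some $\gamma\ge\delta$. Substitute $\omega_\Lambda=\omega_\Lambda W+sW\sigma_\Lambda$ in the definition of $J_U$, and use $\sigma_\Lambda U=A_U\sigma_\Lambda$. The result is
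$$J_U=J_UW+\omega_\Lambda[U,W]+s[A_U,W]\sigma_\Lambda.$$
With $Z=[U,W]$, this reads

$$\omega_\Lambda Z+s\gamma Z\sigma_\Lambda=J_U(\mathbb 1-W)-s[A_U-U^\tau,W]\sigma_\Lambda.$$

Multiply by $Z^*$, take the trace and apply the Cauchy–Schwarz inequality:

$$\delta\,q_s(Z)^{1/2}\le g_s\big(J_U(\mathbb 1-W);\omega_\Lambda,\sigma_\Lambda\big)^{1/2}+\sqrt s\,\|[A_U-U^\tau,W]\sigma^{1/2}\|_2.$$

Now take norms in $L^2(ds/s)$. The first term is handled by Lemmas 3.1(d) and 5.1, and the second by Lemma 3.2 and (1.6). We obtain
$$N_\omega([U,W])\le C(\theta+\varepsilon a)\bar\mu^{\,d(j,k)}.$$
Each Pauli matrix at $k$ is a bounded combination of such $U$. Hence $a\le C\theta+C\varepsilon a$, and so $a\le C\theta$ for small $\varepsilon$.

The operator $\tilde W=\frac14\sum_{P\in\mathcal P_j\cup\{\mathbb 1\}}PWP$ lies in $\mathcal M_{\Lambda\setminus j}$, and $W-\tilde W=\frac14\sum_P[W,P]P$. By (1.7), right multiplication by $P$ increases $q_s$ by a factor of at most $C$. Since $W^{\Lambda\setminus j}$ is the point of $\mathcal M_{\Lambda\setminus j}$ nearest to $W$, Lemma 2.1 gives
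$$F_{\Lambda,j}(\omega)\le N_\omega(W-\tilde W)^2\le Ca^2\le C\theta^2.\qquad∎$$

*Proof of Theorem 2.2.* Lemma A.1 gives $F_{\Lambda,j}(\rho)\le2F_{\Lambda,j}(\omega)+2\|\omega-w\rho\|_\omega^2$. Both terms are at most $C\theta^2$, by Lemma 5.2 and (4.1). ∎

## 6. Applications.

**6.1. Steady states of perturbed reset noise.** Let $\mathcal L$ be as in Theorem 1.2. Since $\tau_j\ge\delta\mathbb 1$, we may write

$$\mathcal L\rho=2\delta\sum_j(\rho_{V\setminus j}-\rho)+\mathcal L'\rho,\tag{6.1}$$

where $\mathcal L'$ is a Lindblad generator. In particular, $\mathcal L$ has a Lindblad form whose jump operators $L_i$ include nonzero multiples of all one-site Pauli matrices.

Let $\sigma$ be a stationary state and $v\in\ker\sigma$. Then $0=\langle v,(\mathcal L\sigma)v\rangle=\sum_i\|\sigma^{1/2}L_i^*v\|^2$. So $\ker\sigma$ is invariant under all Pauli matrices, and hence is trivial. If $Y\ne0$ were Hermitian and traceless with $\mathcal LY=0$, some $\sigma+tY$ would be a singular stationary state. Thus $\sigma$ is faithful and is the only Hermitian solution of $\mathcal L\sigma=0$ with trace one.

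To verify (1.2), we use the exponential ansatz of Kirkwood and Thomas [20, 33], followed by an induction of the kind introduced by Dobrushin [12].

**Lemma 6.1.** *Given $\lambda\ge1$ and $0<\varepsilon\le\delta$, put $\nu=\lambda/\delta$ and $K=21e^2\nu/\varepsilon$. If (1.3) holds, then $\sigma$ satisfies (1.2).*

*Proof.* Let $\mathcal A$ be the commutative real algebra generated by variables $x_P$, one for each one-site Pauli matrix, subject to $x_Px_{P'}=0$ whenever $P$ and $P'$ are at the same site. Identify the monomial $x_Q$ with the operator that equals $Q_k/2$ at each $k\in\operatorname{supp}Q$ and $\tau_k$ at every other site. This identifies $\mathcal A$, as a vector space, with the Hermitian operators.

Under this identification, the trace is the constant coefficient. The reset part of $\mathcal L$ is $-\mathcal N$, where $\mathcal N$ is the derivation given by $\mathcal Nx_Q=|Q|x_Q$. The map $\mathcal L_S$ commutes with multiplication by variables outside $S$, and its image has zero constant coefficient.

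The one-site basis $\{\tau_k,P/2\}$ consists of operators of trace norm one. Its dual basis is $\{\mathbb 1,\,P-\operatorname{Tr}(\tau_kP)\mathbb 1\}$, whose operator norms sum to at most $7$. So the coefficients of $\mathcal L_Sx_Q$ have total modulus at most $7^{|S|}\|\mathcal L_S\|_{1\to1}$.

For $Q\ne\mathbb 1$, let $b(Q)$ be the least number of sites in a connected set containing $\operatorname{supp}Q$. On polynomials without constant term, define
$$\|y\|_*=\max_i\sum_{Q:\,i\in\operatorname{supp}Q}|y_Q|\nu^{b(Q)}.$$
Given $y$, put $f=\mathcal N^{-1}y$, and let $f^S$ be the part of $f$ whose monomials meet $S$. Then

$$\mathcal L(e^f)=e^f\,(-y+\Psi(y)),\qquad\Psi(y)=\sum_Se^{-f^S}\mathcal L_S(e^{f^S}),$$

and $\Psi(y)$ has no constant term.

Suppose that $\|y\|_*\le\varepsilon$, and expand both exponentials. Each term involves a set $S$ and monomials $Q_1,\dots,Q_r$ meeting $S$. It produces monomials supported in $S\cup\bigcup_h\operatorname{supp}Q_h$, for which $b\le|S|+\sum_hb(Q_h)$. Moreover,
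$$\sum_{Q\text{ meets }S}|f_Q|\nu^{b(Q)}\le|S|.$$
By (1.3), the terms with $i\in S$ contribute at most
$$\sum_{S\ni i}(7e^2\nu)^{|S|}\|\mathcal L_S\|_{1\to1}\le\varepsilon/3$$
to the sum at $i$. The terms in which $i$ lies in the support of some $Q_h$ contribute at most
$$\sum_{Q:\,i\in\operatorname{supp}Q}|f_Q|\nu^{b(Q)}\cdot2\sum_{S\text{ meets }Q}(7e^2\nu)^{|S|}\|\mathcal L_S\|_{1\to1}\le\tfrac23\varepsilon\|y\|_*,$$
because $|Q||f_Q|=|y_Q|$. Hence $\|\Psi(y)\|_*\le\varepsilon$. By Brouwer's theorem, $\Psi$ has a fixed point in this ball. By uniqueness, $\sigma=e^f$ with $\|f\|_*\le\varepsilon$.

Now $e^f$ is the sum of $\prod f_Qx_Q$ over all families of monomials with disjoint supports. Tracing out a site deletes the families that meet it. Separating the monomial at $j$, we get
$$\sigma_\Lambda=2\tau_j\sigma_{\Lambda\setminus j}+\sum_{j\in\operatorname{supp}Q\subset\Lambda}f_Q\,Q\,\sigma_{\Lambda\setminus\operatorname{supp}Q}.$$
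With $T_{\Lambda,j}=\sigma_\Lambda\sigma_{\Lambda\setminus j}^{-1}$, this becomes

$$T_{\Lambda,j}-2\tau_j=\sum_{j\in\operatorname{supp}Q\subset\Lambda}f_Q\,Q\,\big(\sigma_{\Lambda\setminus j}\,\sigma_{\Lambda\setminus\operatorname{supp}Q}^{-1}\big)^{-1}.$$

We prove (1.2) by induction on $|\Lambda|$. The last factor is a product of $|Q|-1$ operators $T_{\Lambda',k}^{-1}$ with $k\in\operatorname{supp}Q$ and $|\Lambda'|<|\Lambda|$. By the inductive hypothesis, each satisfies $|T_{\Lambda',k}^{-1}|_{k,\lambda}\le1/\delta$. Therefore
$$|T_{\Lambda,j}-2\tau_j|_{j,\lambda}\le\sum_{Q:\,j\in\operatorname{supp}Q}|f_Q|\lambda^{\ell_j(Q)}\delta^{-|Q|}\le\|f\|_*\le\varepsilon.\qquad∎$$

*Proof of Theorem 1.2.* Take $\lambda$, $\varepsilon$ and $C$ from Theorem 1.1, and $K$ from Lemma 6.1. By (6.1),
$$e^{t\mathcal L}\rho=(1-2\delta nt)\,e^{t\mathcal L'}\rho+2\delta t\sum_j\rho_{V\setminus j}+O(t^2),$$
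and the same expansion holds for $\sigma=e^{t\mathcal L}\sigma$. Joint convexity of relative entropy and data processing give
$$\frac d{dt}\Big|_{t=0}D(e^{t\mathcal L}\rho\|\sigma)\le-2\delta\sum_jD_j(\rho)\le-\frac{2\delta}C\,D(\rho\|\sigma).$$
The state $e^{t\mathcal L}\rho$ remains faithful, since $\rho$ dominates a positive multiple of $\sigma$. Grönwall's lemma now gives (1.1) with $c=2\delta/C$. ∎

**6.2. Necessity of full rank.** Take two qubits with $\tau_1=\tau_2=|0\rangle\langle0|$, and add the perturbation
$$\mathcal L_{\{1,2\}}\rho=p\,(|11\rangle\langle11|\operatorname{Tr}\rho-\rho).$$
The stationary state is diagonal. It has mass $p/(2+p)$ at $11$ and mass $p/((1+p)(2+p))$ at each of $01$ and $10$.

Start from $\rho=|11\rangle\langle11|$. As $p\to0$, the mass at $00$ at time $t$ tends to $(1-e^{-t})^2$, and so
$$\frac{D(e^{t\mathcal L}\rho\|\sigma)}{D(\rho\|\sigma)}\longrightarrow1-(1-e^{-t})^2.$$
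For any $c>0$, the limit exceeds $e^{-ct}$ when $t$ is small. Thus no $K$ and $c$ work for $\delta=0$.

**6.3. Transportation inequality for mixing states.** Lemma 2.1 and formula (2.2) hold for any faithful $\sigma$ and any local dimensions. Write $[j]=\{1,\dots,j\}$.

*Proof of Theorem 1.3.* For $t\in\mathbb R$, put $z=\frac12+it$ and
$$G_j=\rho_{[j]}^{\,z}\,\sigma_{[j]}^{-z},\qquad G_0=\mathbb 1.$$
The state $G_j\sigma G_j^*$ has marginal exactly $\rho_{[j]}$ on the first $j$ sites. Hence $\rho-\sigma=\sum_jX_j$, where
$$X_j=G_j\sigma G_j^*-G_{j-1}\sigma G_{j-1}^*\qquad\text{and}\qquad\operatorname{Tr}_{\ge j}X_j=0.$$

For $k\ge j$, let $X_{j,k}$ be the normalized partial trace of $X_j$ over the sites in $[j,k)$, tensored with the identity. Then $X_{j,j}=X_j$, $X_{j,n+1}=0$ and $\operatorname{Tr}_k(X_{j,k}-X_{j,k+1})=0$. Telescoping gives

$$\|X_j\|_{W_1}\le\sum_{k=j}^n\|\operatorname{Tr}_{[j,k)}X_j\|_1.\tag{6.2}$$

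This is the quantum form of the $\Psi$-norm bound of [22]; compare [11].

Put $a_j(t)=\|(G_j-G_{j-1})\sigma^{1/2}\|_2$. The operator $X_j$ is the Hermitian part of $(G_j-G_{j-1})\sigma(G_j+G_{j-1})^*$, and $\|(G_j+G_{j-1})\sigma^{1/2}\|_2\le2$. So $\|X_j\|_1\le2a_j(t)$. For $k>j$, (1.4) gives
$$\|\operatorname{Tr}_{(j,k)}X_j-\operatorname{Tr}_{>j}X_j\otimes\operatorname{Tr}_{<k}\sigma\|_1\le4\phi_{jk}a_j(t).$$
Tracing out site $j$ annihilates the product term. By (6.2), for every $t$,

$$\|\rho-\sigma\|_{W_1}\le2\sum_j\Big(1+2\sum_{k>j}\phi_{jk}\Big)a_j(t).\tag{6.3}$$

By (2.2) and Euler's beta integral,
$$\frac{\pi}{\cosh\pi t}\,G_j=\int_0^\infty s^{1/2+it}\,W_s^{[j]}\,\frac{ds}s.$$
Plancherel's theorem in the variable $\log s$, followed by Lemma 2.1, yields

$$\int_{\mathbb R}a_j(t)^2\,\frac{\pi\,dt}{2\cosh^2\pi t}=N_0(W^{[j]}-W^{[j-1]})^2\le F_{[j],j}(\rho).$$

This estimate is a close relative of the recovery bounds in [7, 18]. The measure on the left has mass one, and the right sides sum to $D(\rho\|\sigma)$. Square (6.3), apply the Cauchy–Schwarz inequality and integrate. ∎

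Now let $\sigma$ be finitely correlated [13]. That is, $\sigma=\operatorname{Tr}_{\mathsf m}\Phi_n\cdots\Phi_1(\eta_0)$, where $\eta_0$ is a state of a finite-dimensional memory $\mathsf m$ and the channel $\Phi_k$ maps the memory to itself together with site $k$. Let $\vartheta_k$ be the least constant such that
$$\|(\mathrm{id}\otimes\operatorname{Tr}_k\Phi_k)Y\|_1\le\vartheta_k\|Y\|_1$$
for every operator $Y$ on an ancilla and the memory with $\operatorname{Tr}_{\mathsf m}Y=0$.

Let $\eta$ be the state of the first $j$ sites and the memory after step $j$, and put
$$Y=A\eta B^*-\operatorname{Tr}_{\mathsf m}(A\eta B^*)\otimes\operatorname{Tr}_{\le j}\eta.$$
Then $\operatorname{Tr}_{\mathsf m}Y=0$ and $\|Y\|_1\le2\|A\sigma^{1/2}\|_2\|B\sigma^{1/2}\|_2$. The difference in (1.4) is the image of $Y$ under the remaining steps. Hence
$$\phi_{jk}\le\vartheta_{j+1}\cdots\vartheta_{k-1},$$
in analogy with the bound for hidden Markov chains in [22].

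Suppose that the chain is homogeneous and that its transfer channel $\operatorname{Tr}_k\Phi_k$ is primitive. The powers of that channel converge exponentially in diamond norm to a replacement channel. The same argument then shows that $\phi_{jk}$ decays exponentially in $k-j$, and so
$$\|\rho-\sigma\|_{W_1}^2\le C'nD(\rho\|\sigma)$$
with $C'$ independent of $n$. Order $n$ is already optimal for the maximally mixed state. Faithfulness is not needed here: apply weak depolarizing noise to every site of $\rho$ and $\sigma$, which leaves the transfer channel unchanged, then use data processing and let the noise tend to zero.

## APPENDIX

**A.1. Comparison of martingale differences.** The inequality (A.1) below appears in [16]. We include its short proof.

**Lemma A.1.** *Let $\rho>0$, $\omega>\rho/2$ and $w\ge4$. Then*
$$F_{\Lambda,j}(\rho)\le2F_{\Lambda,j}(\omega)+2\|\omega-w\rho\|_\omega^2.$$

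*Proof.* For $\alpha,\beta>0$, let $\hat D(\alpha\|\beta)=D(\alpha\|\beta)-\operatorname{Tr}\alpha+\operatorname{Tr}\beta\ge0$. Put $X=\alpha-\beta$ and $h(t)=\hat D(\beta+tX\|\beta)$, so that $h(0)=h'(0)=0$.

Symmetrize the integral in (3.2) and integrate by parts. For Hermitian $X$, in an eigenbasis of $\beta+tX$ with eigenvalues $r_x$, this gives
$$2\|X\|^2_{\beta+tX}=\sum_{x,x'}|X_{xx'}|^2\,\frac{\log r_x-\log r_{x'}}{r_x-r_{x'}}=h''(t).$$
Since $\beta+tX\ge(1-t)\beta$, Lemma 3.1(a) gives $(1-t)h''(t)\le2\|X\|_\beta^2$. By Taylor's formula,

$$\hat D(\alpha\|\beta)\le2\|\alpha-\beta\|_\beta^2.\tag{A.1}$$

Now let $\xi=\rho/2$, $\zeta=\omega-\xi$, $p=1/(2w)$ and $\Xi=\omega-w\rho$. For every $S\subset V$,
$$D(\xi_S\|\sigma_S)+D(\zeta_S\|\sigma_S)-D(\omega_S\|\sigma_S)=\hat D(\xi_S\|p\omega_S)+\hat D(\zeta_S\|(1-p)\omega_S)+c_0,$$
where $c_0=(\operatorname{Tr}\xi)\log p+(\operatorname{Tr}\zeta)\log(1-p)$ does not depend on $S$.

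Subtract the case $S=\Lambda\setminus j$ from the case $S=\Lambda$, and discard the two $\hat D$ terms for $\Lambda\setminus j$. We have $\xi-p\omega=-p\Xi$ and $\zeta-(1-p)\omega=p\Xi$. So (A.1) and Lemma 3.1(b) give
$$F_{\Lambda,j}(\xi)+F_{\Lambda,j}(\zeta)-F_{\Lambda,j}(\omega)\le\Big(2p+\frac{2p^2}{1-p}\Big)\|\Xi\|_\omega^2\le\|\Xi\|_\omega^2.$$
Finally, $F_{\Lambda,j}(\zeta)\ge0$ by Lemma 2.1, and $F_{\Lambda,j}(\xi)=\frac12F_{\Lambda,j}(\rho)$. ∎
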